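\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\def \al{\alpha}
\def \Ad{\operatorname{Ad}}
\def \bs{\backslash}
\def \C{{\mathbb C}}
\def \CE{{\mathcal E}}
\def \CO{{\mathcal O}}
\def \Fix{\operatorname{Fix}}
\def \Ga{\Gamma}
\def \ga{\gamma}
\def \GL{\operatorname{GL}}
\def \la{\lambda}
\def \N{{\mathbb N}}
\def \om{\omega}
\def \PGL{\operatorname{PGL}}
\def \Q{{\mathbb Q}}
\def \R{{\mathbb R}}
\def \tr{\operatorname{tr}}
\def \vol{\operatorname{vol}}
\def \Z{{\mathbb Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\pagestyle{myheadings} \markright{HIGHER RANK ZETA FUNCTIONS BY COUNTING}

\title{Rationality of higher rank $p$-adic zeta functions\\ by counting loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
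\maketitle

{\bf Abstract:}
We give a short proof of the theorem of Deitmar and Kang that the several-variable zeta function of a cocompact lattice in a semisimple $p$-adic group is rational, including its expression through the cohomology of Jacquet modules. The proof covers all parabolic subgroups and all twists, and it consists in counting one finite set in two ways. The weights in the published statement need a correction, and we show by examples that the statement is false without it.

{\bf MSC primary:} 11M41\\
{\bf secondary:} 11F72, 11F75, 20E42, 22E50

\tableofcontents

\section*{Introduction}

Ihara's zeta function \cite{Ihara} is rational because closed paths in a finite graph are counted by traces of a matrix \cite{Hashimoto,Bass}.
Deitmar and Kang attached a zeta function in several variables to a cocompact lattice in a semisimple $p$-adic group and a parabolic subgroup.
Their main theorem \cite[Theorem 2.1]{DK} says that this function is rational and expresses it through the cohomology of Jacquet modules.
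They derive it from the Lefschetz formula of \cite{padlef}. The proof of that formula combines the Selberg trace formula, the orbital integrals of Euler-Poincar\'e functions, the local integrability of characters, Casselman's theorem on the characters of Jacquet modules, and two integration formulas of Weyl type.

More elementary arguments are known in special situations.
Deitmar, Kang and McCallum \cite{DKM} treat general buildings, in the setting that corresponds to a minimal parabolic, where no cohomology appears.
Hecke operators are used to count closed paths in \cite{discrete} and \cite{KM}.
For $\PGL_3$ there is the explicit computation of Kang and Li \cite{KL}.
Closest to the present paper is the work of Kang \cite{Kang} on $\widetilde A_2$ complexes, where Euler characteristics of centralizers are computed on a transverse tree.
The identity of Kang and Yu \cite{KY} for $\PGL_n$ concerns different zeta functions.
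We know of no proof of the general theorem other than the original one.

In this paper we show that the argument for graphs is enough in general.
None of the analytic results listed above is used, and there are no Haar measures to compare.
Besides the structure theory of reductive groups and their buildings, we use only that the building computes continuous cohomology, and the Lefschetz fixed point theorem for finite complexes.
The individual devices have known origins.
We pass to the Jacquet module by the argument of Jacquet and Casselman \cite{Casselman}.
The directed graph we use and its transitivity on paths occur in M\"oller's work on tidy subgroups \cite{Moeller}.
Sorting an alternating sum by fixed subcomplexes is the idea behind \cite[Theorem 2]{Kottwitz}, and our vanishing criterion is a variant of Gottlieb's theorem \cite{Gottlieb}.
What we need of each takes a few lines and is proved here.

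The theorem is not correct as printed in \cite{DK}. The Euler characteristic in the weight of a conjugacy class must keep its sign, and the covolume in that weight must be measured in the Levi group rather than in its split center.
We prove the theorem with these corrections, under the standing assumptions of \cite{DK}.

In Section \ref{sec1} we fix notation and state the Lefschetz formula, and in Section \ref{sec2} we sum it to get the main theorem.
Sections \ref{sec3} and \ref{sec4} contain the proof of the Lefschetz formula.
Section \ref{sec5}, which is not part of the proof, shows that both corrections are necessary.

\section{The Lefschetz formula}\label{sec1}

Let $F$ be a nonarchimedean local field, $\CO$ its ring of integers, $\varpi$ a uniformizer and $q=|\CO/\varpi\CO|$.
We use the same letter for an algebraic group over $F$ and for its group of $F$-points.
Let $G$ be connected semisimple, let $P=LN$ be a proper parabolic subgroup, and let $\bar P=L\bar N$ be its opposite.
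Let $A$ be the maximal split central torus of $L$ and $r=\dim A$.
Let $M\subset L$ be a connected reductive subgroup containing the derived group, such that $A\cap M$ is finite and $AM$ has finite index in $L$.

Write $A_c$ for the maximal compact subgroup of $A$ and $\bar A=A/A_c\cong\Z^r$.
The group
$$
M_1=A_cM
$$
is normal in $L$, and $L/M_1$ is an abelian group containing $\bar A$ with finite index.
Being closed and of countable index, $M_1$ is open in $L$.
Let $A^-$ be the set of $a\in A$ with $|a^\al|<1$ for all roots $\al$ of $A$ in $N$, and let $\bar A^-$ be its image in $\bar A$.
Quasicharacters of $A$ are written $a\mapsto a^\la$, and the letter $\la$ without an index always denotes an unramified one, that is, a quasicharacter of $\bar A$.
An example is $a^{2\rho}=|\det(\Ad(a)\mid \operatorname{Lie}N)|$.

\begin{lemma}\label{bounded}
Let $a,b\in A^-$ and $x\in G$. If $\{a^nxb^{-n}:n\in\Z\}$ is relatively compact, then $x\in L$ and $aA_c=bA_c$.
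This applies whenever $x^{-1}amx=bm'$, where $m$ and $m'$ lie in compact subgroups of $L$.
\end{lemma}

\begin{proof}
Changing $a,b$ by elements of $A_c$, we may assume $a=\eta(\varpi)$ and $b=\eta'(\varpi)$ for cocharacters $\eta,\eta'$ of $A$.
In a faithful representation, passing from $x$ to $a^nxb^{-n}$ multiplies the block from weight $j$ of $\eta'$ to weight $i$ of $\eta$ by $\varpi^{n(i-j)}$.
So this block is zero for $i\ne j$, which means $x\eta'x^{-1}=\eta$.
Both cocharacters define the pair of parabolics $(P,\bar P)$. Hence $x\in P\cap\bar P=L$ and $\eta=\eta'$.
In the situation of the last claim, $a^nxb^{-n}=m^{-n}x(m')^n$.
\end{proof}

Let $\Ga\subset G$ be a neat discrete cocompact subgroup.
We use neatness in the form on which \cite{DK} relies: the Zariski closure of each cyclic subgroup of $\Ga$ is a torus.
(In characteristic zero this follows from the usual condition on eigenvalues. In positive characteristic we take it as the definition.)
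Thus $\Ga$ is torsion-free, and the centralizer $G_\ga$ of $\ga\in\Ga$ is connected reductive and equals $G_{\ga^n}$ for all $n\ge1$.

Let $\om$ and $\sigma$ be finite dimensional unitary representations of $\Ga$ and $M$.
For $\pi\in\hat G$ let $N_{\Ga,\om}(\pi)$ be its multiplicity in $L^2(\Ga\bs G,\om)$, and let $\pi_N$ be the space of $N$-coinvariants of its smooth vectors $\pi^\infty$. Put
$$
m_\la^{\sigma,\om}=\sum_{\pi\in\hat G}N_{\Ga,\om}(\pi)\sum_i(-1)^i\dim H_c^i(M,\pi_N\otimes\sigma)_\la,
$$
where $H_c^i$ is continuous cohomology and the index $\la$ denotes the generalized eigenspace of $A$.

An element of $M$ is \emph{elliptic} if it lies in a compact torus of $M$. By Lemma \ref{Euler} it will not matter whether the torus is required to be maximal.
Let $\CE_P(\Ga)$ be the set of conjugacy classes $[\ga]$ of $\Ga$ that are $G$-conjugate to some $a_\ga m_\ga$ with $a_\ga\in A^-$ and $m_\ga\in M$ elliptic.
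By Lemma \ref{bounded}, $a_\ga$ is well defined in $\bar A^-$.
The element $m_\ga$ can be replaced by $zx^{-1}m_\ga x$ with $z\in A\cap M$ and $x\in L$.
Should $\tr\sigma(m_\ga)$ depend on this choice, the symbol stands for the mean value over $z\in A\cap M$ and $x\in L/AM$.

When dealing with a single class we conjugate $\Ga$ so that $\ga=a_\ga m_\ga$.
Then the centralizer $\Ga_\ga$ lies in $L$ by Lemma \ref{bounded}. Let $Z_\ga$ be the center of $\Ga_\ga$ and put
$$
\la_\ga=[L:Z_\ga M_1],\qquad
\chi_r(\Ga_\ga)=\sum_i(-1)^{i+r}\binom ir\dim H^i(\Ga_\ga,\Q).
$$
Both numbers will turn out to be finite.

\begin{theorem}[Lefschetz formula]\label{Lefschetz}
Only finitely many pairs $(\pi,\la)$ contribute to the numbers $m_\la^{\sigma,\om}$.
For every $a\in\bar A^-$ one has the identity of finite sums
$$
\sum_\la m_\la^{\sigma,\om}a^\la
=a^{2\rho}\sum_{\substack{[\ga]\in\CE_P(\Ga)\\ a_\ga=a}}\la_\ga\,\chi_r(\Ga_\ga)\,\tr\om(\ga)\,\tr\sigma(m_\ga).
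$$
Moreover, $\sum_{a_\ga=a}\la_\ga|\chi_r(\Ga_\ga)|\le Ca^{-2\rho}$ with $C$ independent of $a$.
\end{theorem}

The proof is given in Sections \ref{sec3} and \ref{sec4}.

\section{The zeta function}\label{sec2}

Write the sum of the roots of $A$ in $N$, counted with multiplicity, as $\al_1+\dots+\al_r$, where the $\al_j$ are positive integer multiples of the simple roots.
For $a\in\bar A$ put $l_j(a)=-\log_q|a^{\al_j}|$ and $u^{l(a)}=u_1^{l_1(a)}\cdots u_r^{l_r(a)}$.
The zeta function is
$$
S_\Ga(u)=\sum_{[\ga]\in\CE_P(\Ga)}\la_\ga\,\chi_r(\Ga_\ga)\,\tr\om(\ga)\,\tr\sigma(m_\ga)\,u^{l(a_\ga)}.
$$

\begin{theorem}\label{main}
The series $S_\Ga(u)$ converges absolutely and locally uniformly for $|u_1|,\dots,|u_r|<1/q$, and its sum is a rational function.
There are $a_1,\dots,a_r\in\bar A$, positive integers $k_1,\dots,k_r$ and a finite set $E\subset\bar A$ with
$$
S_\Ga(u)=\sum_\la m_{\la+2\rho}^{\sigma,\om}\,
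\frac{\sum_{v\in E}v^\la u^{l(v)}}{(1-a_1^\la u_1^{k_1})\cdots(1-a_r^\la u_r^{k_r})},
$$
and all but finitely many of the coefficients $m_{\la+2\rho}^{\sigma,\om}$ vanish.
\end{theorem}

\begin{proof}
The map $l=(l_1,\dots,l_r)$ embeds $\bar A$ in $\Z^r$ with finite index, and $\bar A^-$ is the part where all coordinates are positive.
Since $a^{-2\rho}=q^{l_1(a)+\dots+l_r(a)}$, the estimate in Theorem \ref{Lefschetz} gives the convergence.
By the same theorem, the coefficient of $u^{l(a)}$ is $\sum_\la m^{\sigma,\om}_{\la+2\rho}a^\la$.
We sum over the cone as in \cite{DK}.
Choose $a_j\in\bar A$ such that $l(a_j)$ is a positive multiple $k_j$ of the $j$-th unit vector, and let $E=\{v\in\bar A:0<l_j(v)\le k_j\text{ for all }j\}$.
By division with remainder, each $a\in\bar A^-$ is uniquely of the form $va_1^{n_1}\cdots a_r^{n_r}$ with $v\in E$ and $n_j\ge0$.
Summing the geometric series gives the formula.
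\end{proof}

\section{Closed paths}\label{sec3}

We may replace $\sigma$ by its subspace of $A\cap M$-invariants.
This does not change the mean value $\tr\sigma(m_\ga)$.
Nor does it change $m_\la^{\sigma,\om}$, because only the $A_c$-invariants of $\pi_N$ contribute, and a module without invariants under the finite central subgroup $A\cap M\subset A_c$ has no $M$-cohomology.
So $\sigma$ extends to a smooth representation of $AMN$ which is trivial on $AN$.

Let $V$ be the space of locally constant functions $f:G\to V_\om\otimes V_\sigma$ with $f(\ga x)=\om(\ga)f(x)$ for $\ga\in\Ga$. The group $AMN$ acts by
\begin{equation}\label{action}
(gf)(x)=\sigma(g)f(xg).
\end{equation}
As $\Ga\bs G$ is compact, $V$ is the algebraic direct sum $\bigoplus_\pi N_{\Ga,\om}(\pi)\,\pi^\infty\otimes\sigma$, and so $V_N=\bigoplus_\pi N_{\Ga,\om}(\pi)\,\pi_N\otimes\sigma$.

For a compact open subgroup $U\subset M_1$ and $a\in A^-$ put
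$$
\Fix(a,U)=\Ga\bs\{(\ga,xU)\in\Ga\times G/U:\ x^{-1}\ga x\in aU\},
$$
where $\Ga$ acts by conjugation on the first entry and by translation on the second.
This is the set of fixed points of $a$ on $\Ga\bs G/U$.

\begin{proposition}\label{trace}
The space $(V_N)^U$ is finite dimensional. For $a\in A^-$ one has $|\Fix(a,U)|\le C_Ua^{-2\rho}$ with $C_U$ independent of $a$, and
$$
\tr\big(a\mid (V_N)^U\big)=a^{2\rho}\sum_{(\ga,xU)\in\Fix(a,U)}\tr\om(\ga)\,\tr\sigma(x^{-1}\ga x).
$$
\end{proposition}

\begin{proof}
We begin with the usual Iwahori factorization.
Embed $G$ in some $\GL_d$, using a basis of $A$-eigenvectors in which $U\subset\GL_d(\CO)$.
Order the basis so that $N$, $L$, $\bar N$ are block upper unipotent, block diagonal and block lower unipotent.
Let $K_0$ be the intersection of $G$ with a principal congruence subgroup, so small that $K_0\subset NL\bar N$ and $K_0\cap L\subset U\cap\ker\sigma$.
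By Gaussian elimination, the three factors of an element of $K_0$ lie in $K_0$.
So with $N_0=K_0\cap N$ and $\bar N_0=K_0\cap\bar N$, the compact open group $K=UK_0$ satisfies
$$
K=N_0U\bar N_0,\qquad aN_0a^{-1}\subset N_0,\qquad a^{-1}\bar N_0a\subset\bar N_0
$$
for all $a\in A^-$.
It follows that $KaK=N_0aK$ consists of $[N_0:aN_0a^{-1}]=a^{-2\rho}$ cosets of $K$.
Extend $\sigma$ from $U$ to $K$, trivially on $K_0$, and let $K$ act on $V$ by \eqref{action}.
Since $\Ga$ acts freely on $G/K$ with finitely many orbits, $V^K$ is a finite sum of copies of $V_\om\otimes V_\sigma$, one for each orbit.

\medskip
{\it First step: the trace of $a$ is the trace of an operator $T$ on $V^K$.}
Write $e_H$ for averaging over a compact group $H$, and put $T=e_{N_0}a$. For $k\ge1$,
$$
T^k=e_{N_0}a^k=a^ke_{a^{-k}N_0a^k}.
$$
If $f\in V^U$ is fixed by $a^{-k}\bar N_0a^k$, then $a^kf$ is fixed by $U\bar N_0$, and so $T^kf=e_Ka^kf\in V^K$.
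Hence $T$ preserves $V^K$, and every $f\in V^U$ is mapped into $V^K$ by a power of $T$.
The surjection $V^U\to(V_N)^U$ turns $T$ into the invertible operator $a$.
The image $W$ of $V^K$ is finite dimensional and $a$-stable, so $aW=W$ and $(V_N)^U=\bigcup_ka^{-k}W=W$.
The groups $a^{-k}N_0a^k$ exhaust $N$, so $T$ is nilpotent on the kernel of $V^K\to W$.
Therefore $\tr(a\mid(V_N)^U)=\tr(T\mid V^K)$.

\medskip
{\it Second step: the trace of $T$ counts loops.}
Make $G/K$ a directed graph, with an edge $xK\to yK$ if $x^{-1}y\in KaK$.
If $h$ and $a^{-1}ha$ both lie in $K$, then they have the same $U$-factor and hence the same image under $\sigma$.
So $\sigma(hah')=\sigma(h)\sigma(h')$, for $h,h'\in K$, is a well defined function on $KaK$. For $f\in V^K$ we have
$$
Tf(x)=a^{2\rho}\sum_{gK\subset KaK}\sigma(g)f(xg).
$$
The diagonal blocks of $T$ come from the terms with $xgK=\ga xK$ for some $\ga\in\Ga$, and there we can take $g=x^{-1}\ga x$. Thus
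$$
\tr(T\mid V^K)=a^{2\rho}\sum_{(\ga,xK)}\tr\om(\ga)\,\tr\sigma(x^{-1}\ga x),
$$
where the sum runs over the $\Ga$-orbits of pairs for which $xK\to\ga xK$ is an edge.
There are at most $|\Ga\bs G/K|\,a^{-2\rho}$ of them.

\medskip
{\it Third step: loops are fixed points.}
We claim that every path $(v_i)_{i\in\Z}$ in the directed graph is of the form $(xa^iK)_{i\in\Z}$ for a unique coset $xU$.
Uniqueness holds because $\bigcap_ia^iKa^{-i}=K\cap L=U$ by Lemma \ref{bounded}.
For existence, suppose that $v_i=xa^iK$ for $j\le i\le k$. Then $v_{k+1}=xa^knaK$ with $n\in N_0$.
Replacing $x$ by $xa^kna^{-k}$ extends the equality to $i=k+1$, and preserves it for $j\le i\le k$ because $a^{k-i}na^{i-k}\in N_0$.
So the nested compact sets $\bigcap_{|i|\le k}v_ia^{-i}$ are non-empty, and any $x$ in their intersection will do.

If $v\to\ga v$ is an edge, apply the claim to the path $(\ga^iv)_i$.
The shifted path belongs to both $\ga xU$ and $xaU$, so these cosets are equal.
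Conversely, if $\ga xU=xaU$ and $xK=v$, then $xa^iK=\ga^iv$ for all $i$, which determines $xU$.
Hence $(\ga,xU)\mapsto(\ga,xK)$ is a bijection from $\Fix(a,U)$ onto the index set of the last sum.
\end{proof}

\section{Euler characteristics}\label{sec4}

Let $X$ be the barycentric subdivision of the reduced Bruhat-Tits building of $L$. We use the following standard facts, see \cite{Tits}.
The space $X$ is a locally finite simplicial complex with a CAT(0) metric, on which $L$ acts by isometries.
An element that preserves a simplex fixes it pointwise, and every compact subgroup has a fixed point.
The torus $A$ acts trivially.
The group $M_1$ has finitely many orbits of simplices, and the stabilizer $U_s\subset M_1$ of a simplex $s$ is compact and open.
Finally, for a smooth $M$-module $W$, the cohomology $H_c^\bullet(M,W)$ is that of the complex of $M$-equivariant cochains on $X$ with values in $W$ \cite[Chapter X, \S\S2 and 5]{BW}.

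\begin{proof}[Proof of Theorem \ref{Lefschetz}]
Take $W=V_N$ and pass to $A_c$-invariants, which is an exact functor and keeps all unramified generalized eigenspaces.
The resulting complex is $\bigoplus_s(V_N)^{U_s}$, where $s$ runs over the simplices modulo $M_1$.
It is finite dimensional by Proposition \ref{trace}. This gives the first claim, and for $a\in A^-$ it gives
$$
\sum_\la m_\la^{\sigma,\om}a^\la=\sum_s(-1)^{\dim s}\tr\big(a\mid(V_N)^{U_s}\big).
$$
Let $\Omega$ be the set of triples $(\ga,x,s)$, with $\ga\in\Ga$, $x\in G$ and $s$ a simplex, such that $x^{-1}\ga x\in aU_s$, taken modulo the action
$$
(\tau,h)(\ga,x,s)=(\tau\ga\tau^{-1},\tau xh^{-1},hs)
$$
of $\Ga\times M_1$.
Sorted by the orbit of $s$, it is the disjoint union of the sets $\Fix(a,U_s)$. So $|\Omega|\le Ca^{-2\rho}$ and
\begin{equation}\label{count}
\sum_\la m_\la^{\sigma,\om}a^\la=a^{2\rho}\sum_{(\ga,x,s)\in\Omega}(-1)^{\dim s}\,\tr\om(\ga)\,\tr\sigma(x^{-1}\ga x).
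\end{equation}

Now sort $\Omega$ by the class of $\ga$.
A class occurs if and only if it is $G$-conjugate to some $a_\ga m_\ga$ with $a_\ga\in aA_c$ and $m_\ga$ in a compact subgroup of $M$.
The notation of Section \ref{sec1} applies to all such classes, and we assume $\ga=a_\ga m_\ga$.
The fixed point set $X^\ga$ is a non-empty convex subcomplex. The group $\Ga_\ga^1=\Ga_\ga\cap M_1$ is discrete and torsion-free, so it acts freely on $X$. Put
$$
Y=\Ga_\ga^1\bs X^\ga.
$$
By Lemma \ref{bounded}, the condition $x^{-1}\ga x\in aU_s$ says that $x\in L$ and $xs\subset X^\ga$.
Hence $(x,s)\mapsto(xM_1,xs)$ identifies the part of $\Omega$ belonging to $[\ga]$ with
$$
\Ga_\ga\bs\big(L/M_1\times\{\text{simplices of }X^\ga\}\big).
$$
This set consists of one copy of the set of cells of $Y$ for each $x\in L/\Ga_\ga M_1$.
In particular, $Y$ and $L/\Ga_\ga M_1$ are finite.
The function $x\mapsto\tr\sigma(x^{-1}\ga x)$ on the abelian group $L/M_1$ is invariant under both $\Ga_\ga$ and $A$, so its mean over $L/\Ga_\ga M_1$ is $\tr\sigma(m_\ga)$.
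The class $[\ga]$ therefore contributes
$$
w_\ga\,\tr\om(\ga)\,\tr\sigma(m_\ga),\qquad w_\ga=[L:\Ga_\ga M_1]\,\chi(Y),
$$
to the sum over $\Omega$ in \eqref{count}, and $\sum_{[\ga]}|w_\ga|\le|\Omega|$.
The next lemma finishes the proof.
\end{proof}

\begin{lemma}\label{Euler}
\begin{enumerate}[\rm (a)]
\item One has $w_\ga=\la_\ga\,\chi_r(\Ga_\ga)$.
\item If some $t\in L$ commutes with $\Ga_\ga$ and has no fixed point in $X$, then $w_\ga=0$.
Such a $t$ exists unless $m_\ga$ lies in a compact maximal torus of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t\in L$ commutes with $\Ga_\ga$, then moving each $y\in X^\ga$ at constant speed along the geodesic to $ty$ commutes with $\Ga_\ga^1$.
This defines a homotopy $(t_\epsilon)_{0\le\epsilon\le1}$ on $Y$ from the identity to $t$.

(a) The group $Q=\Ga_\ga/\Ga_\ga^1$ has finite index in $L/M_1$.
It acts on $(L/M_1)\otimes\R\cong\R^r$ by translations, and on the finite complex $Y$ through a finite group.
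Let $Q_0\cong\Z^r$ be a subgroup of finite index acting trivially on $Y$.
The group $\Ga_\ga$ acts properly, hence freely, on the contractible space $X^\ga\times\R^r$, with quotient
$$
(Q/Q_0)\bs\big(Y\times(\R^r/Q_0)\big).
$$
Translations act trivially on the cohomology of a torus, so
$$
\sum_i\dim H^i(\Ga_\ga,\Q)\,z^i=(1+z)^r\sum_i\dim H^i(Y,\Q)^Q\,z^i.
$$
Compare the $r$-th Taylor coefficients at $z=-1$. This shows that $\chi_r(\Ga_\ga)$ equals $\sum_i(-1)^i\dim H^i(Y,\Q)^Q$, which is the mean of the Lefschetz numbers of the elements of $Q/Q_0$ on $Y$.

An element $\delta\in Z_\ga\Ga_\ga^1$ is homotopic to the identity on $Y$, so its Lefschetz number is $\chi(Y)$.
We claim that no other $\delta\in\Ga_\ga$ has a fixed point in $Y$.
Indeed, if $\delta$ has one, then after changing $\delta$ by an element of $\Ga_\ga^1$ it fixes a point of $X^\ga$.
Some power $\delta^n$ with $n\ge1$ acts trivially on $Y$. It is then a deck transformation of $X^\ga\to Y$ with a fixed point, so it acts trivially on $X^\ga$.
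Its commutators with $\Ga_\ga$ lie in $\Ga_\ga^1$ and act trivially on $X^\ga$, so they equal $1$.
Thus $\delta^n\in Z_\ga$, and $\delta\in Z_\ga$ by neatness. This proves the claim.

By the Lefschetz fixed point theorem, the mean is $\chi(Y)/[\Ga_\ga:Z_\ga\Ga_\ga^1]$.
Since $\la_\ga=[L:\Ga_\ga M_1]\,[\Ga_\ga:Z_\ga\Ga_\ga^1]$, part (a) follows.

(b) As $Y$ is compact, $d(y,ty)$ is bounded on $X^\ga$, while $d(y,\delta y)$ has a positive lower bound for $y\in X^\ga$ and $1\ne\delta\in\Ga_\ga^1$.
Since $ty\neq y$ for all $y$, the map $t_\epsilon$ has no fixed point in $Y$ for small $\epsilon>0$. Hence $\chi(Y)=0$.

If the center of $G_\ga\subset L$ contains a split torus larger than $A$, then some element $t$ of that torus translates an apartment of $X$ non-trivially, and so has no fixed point.
Otherwise we use that a connected reductive group over $F$ has a maximal torus which is anisotropic modulo the center (\cite[Theorem 6.21]{PR}, \cite[\S2.4]{DeBacker}).
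Such a torus of $G_\ga$ is maximal in $L$, contains $\ga$ and $A$, and is anisotropic modulo $A$.
It meets $M$ in a compact maximal torus containing $m_\ga$.
\end{proof}

\section{The weights and $\PGL_2$}\label{sec5}

We now compare Theorem \ref{main} with the statement printed in \cite{DK}.
The numerator there has $v^{\la+2\rho}$ in place of $v^\la$. This is a misprint, as the last display of the proof given there shows.
More importantly, the weight $\la_\ga\chi_r(\Ga_\ga)$ is replaced by
$$
\la'_\ga\,|\chi_r(\Ga_\ga)|,\qquad \la_\ga'=\vol\big((A\cap\Ga_\ga B_\ga)\bs A\big),
$$
where $B_\ga$ is the connected center of the centralizer of $m_\ga$ in $M$, and $\vol(A_c)=1$.
Let $S'_\Ga(u)$ be the series with these weights.

Suppose that $\chi_r(\Ga_\ga)\ne0$ and that $\la_\ga'$ is finite, as \cite{DK} asserts.
By Lemma \ref{Euler}(b), $Z_\ga\cap M_1$ is trivial, so $Z_\ga\cong\Z^r$.
The subgroup $\Ga\cap AB_\ga$ has finite index in $Z_\ga$, so by neatness $Z_\ga$ lies in the algebraic torus generated by $A$ and $B_\ga$.
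If $n$ is the order of the group scheme $A\cap M$, then the $n$-th powers of the points of this torus lie in $AB_\ga$.
It follows that $\la'_\ga\le n^r\la_\ga$, with equality if $n=1$.
So $\la'_\ga=\la_\ga$ when $L=A\times M$, and in all cases Theorem \ref{Lefschetz} shows that $S'_\Ga(u)$ converges for $|u_j|<1/q$.
The other two assertions, the formula and the rationality, can fail for $S_\Ga'$.
In the following examples $F=\Q_p$, and $\om$ and $\sigma$ are trivial.

\begin{example}[The sign]
Let $G=\PGL_2\times\PGL_2$, and let $P$ be the product of a Borel subgroup and the second factor. Then $L=A\times M$.
Let $\Ga=\Ga_1\times\Ga_2$ be a product of cocompact lattices. After passing to subgroups of finite index it is neat \cite[Theorem 6.11]{Raghunathan}.
The classes in $\CE_P(\Ga)$ are those of $\ga=(\ga_1,1)$ with $\ga_1\ne1$.
Here $\Ga_\ga\cong\Z\times\Ga_2$ and $\Ga_2$ is free of rank at least two, so $\chi_1(\Ga_\ga)=\chi(\Ga_2)<0$.
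Thus $S'_\Ga=-S_\Ga\ne0$ is the negative of the spectral expression.
\end{example}

\begin{example}[The covolume]
Let $p$ be odd and $F'/F$ a ramified quadratic extension.
Let $G=\PGL_2(F')$, viewed as a group over $F$, and let $P$ be a Borel subgroup.
Then $L=F'^\times$, $A=F^\times$, and $M$ is the group of elements of norm one.
The norm of a unit is a square, so $M_1$ is the unit group of $F'$ and $AM$ consists of the elements of even valuation.

The group $G$ acts on a tree of valency $p+1$.
Divide the neighbors of a vertex $o$ into pairs $x_i,y_i$, and choose $g_i\in G$ mapping the oriented edge $(x_i,o)$ to $(o,y_i)$.
The $g_i$ freely generate a cocompact lattice $\Ga$ whose Cayley graph is the tree, and the possible tuples $(g_i)$ form an open set.
A non-trivial reduced word in the $g_i$ has an eigenvalue ratio $t\in F'$ with $|t|\ne1$.
Now $t+t^{-1}$ is a regular function of the tuple over $F'$, and it is not constant, as it equals $2$ at the trivial tuple.
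So it takes values in $F$ only on a nowhere dense set.
By Baire's theorem we can arrange that $t\notin F$ for all non-trivial words.
Applied to powers of a word, this shows that $t/\bar t$ is never a root of unity, where $\bar t$ is the Galois conjugate.
So $t$ and $\bar t$ generate a torsion-free group, and $\Ga$ is neat.

For $\ga\ne1$ the group $\Ga_\ga=\langle\ga_0\rangle$ is infinite cyclic, so $\chi_1(\Ga_\ga)=1$.
The class $[\ga]$ lies in $\CE_P(\Ga)$ if and only if its translation length $l(\ga)$ is even, and then $l(a_\ga)=l(\ga)$.
We have $\la_\ga=l(\ga_0)$. On the other hand, as $A\cap M=\{\pm1\}$, we have $\la'_\ga=l(\ga_0)/4$ if $l(\ga_0)$ is even and $\la'_\ga=l(\ga_0)/2$ if it is odd.

Let $c(n)$ be the sum of $l(\ga_0)$ over all classes of length $n$.
This is the number of cyclically reduced words of length $n$, so $p^{n-1}\le c(n)\le2p^n$.
With $n'$ the largest odd divisor of $n$, we get
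$$
4S'_\Ga(u)-S_\Ga(u)=\sum_{n\ge1}c(n')\,u^{2n}.
$$
For $k\ge1$, averaging over the rotations of $u$ by $2^k$-th roots of unity gives the series $\sum_nc(n')u^{2^kn}$, whose radius of convergence is $p^{-1/2^k}$.
If $4S'_\Ga-S_\Ga$ were rational, it would therefore have poles of infinitely many different absolute values.
Since $S_\Ga$ is rational, $S'_\Ga$ is not.
\end{example}

\end{document}
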